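\documentclass[10pt,a4paper,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Wa}{{\textstyle\bigwedge^2_a E}}
\newcommand{\Wc}{{\textstyle\bigwedge^2 E}}

\title{Geometric rough paths without geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grong, Nilssen and Schmeding used infinite-dimensional sub-Riemannian geometry to show that, for $1/3<\beta<\alpha<1/2$, a weakly geometric $\alpha$-rough path in a Hilbert space is a geometric $\beta$-rough path. We give a short, self-contained proof in which geodesics are replaced by one small loop traversed many times. The proof needs no inner product, and it yields the same statement in every Banach space.
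\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rough path theory, which goes back to Lyons \cite{Lyons98}, treats differential equations driven by an irregular signal by supplying the signal with a substitute for its iterated integrals. Two classes of rough paths obey the usual rules of calculus. One is defined by approximation with smooth paths, the other by an algebraic identity. Proofs often need the approximation, while examples more readily provide the identity. For signals with values in function spaces, this issue arises for instance in \cite{CoNi}.

In finite dimensions, Friz and Victoir \cite{FV06} showed that the two classes agree up to an arbitrarily small loss of H\"older regularity. They join consecutive points of the rough path by almost shortest horizontal curves, using that the Carnot-Carath\'eodory metric is equivalent to the metric defined by the tensor norms. This equivalence fails in infinite dimensions. Grong, Nilssen and Schmeding \cite{GNS} nevertheless obtained the result for Hilbert spaces. They compute distances from the geodesic equation, prove by a compactness argument that the points at finite distance from the identity form a geodesic space, and reach this space by orthogonal projections. We know of no other published proof; see also the survey \cite{Che}. One could shorten the argument by projecting and then quoting \cite{FV06}, but this still relies on both sub-Riemannian geometry and the Hilbert structure.

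The purpose of this note is to give a proof which uses neither. Call an $\alpha$-rough path $\bx_{st}=1+x_{st}+x^{(2)}_{st}$ \emph{geometric} if it is a limit of signatures of smooth paths, and \emph{weakly geometric} if $x^{(2)}_{st}-\frac12x_{st}\otimes x_{st}$ is skew-symmetric. The corresponding spaces, defined precisely in Section~\ref{sec:framework}, are denoted by $\mathscr{C}^\alpha_g$ and $\mathscr{C}^\alpha_{wg}$. The theorem in question is the following.

\begin{theorem}[{\cite[Theorem 1.1]{GNS}}]\label{th:Hilbert}
Let $E$ be a Hilbert space, and equip $E\otimes E$ with the Schatten $p$-norm for some $1\le p\le\infty$. If $1/3<\beta<\alpha<1/2$, then
$$
\mathscr{C}^\alpha_g([0,T],E)\subset\mathscr{C}^\alpha_{wg}([0,T],E)\subset\mathscr{C}^\beta_g([0,T],E).
$$
\end{theorem}

The idea of the proof is that a loop, scaled by $N^{-1/2}$ and traversed $N$ times, encloses the same area as before. Its length grows with $N$. However, for $\beta<1/2$ and large $N$, its $\beta$-H\"older rough path norm is bounded in terms of the tensor norm of the area alone. So any loop with the right area will do, and there is no need to look for a short one. Apart from this observation we use only Chen's relation and the density of finite rank tensors. The same argument therefore gives a stronger result, which to our knowledge is new in infinite dimensions.

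\begin{theorem}\label{th:Banach}
The inclusions of Theorem~\ref{th:Hilbert} hold for every Banach space $E$ and every tensor norm with $\|X\otimes Y\|_\otimes\le\|X\|\,\|Y\|$. Moreover, for $\beta\in(1/3,1/2)$, a $\beta$-rough path $\bx$ is geometric if and only if it is weakly geometric and
\begin{equation}\label{little}
\lim_{h\to0}\ \sup_{0<t-s\le h}\frac{\max\{\|x_{st}\|,\|x^{(2)}_{st}\|_\otimes^{1/2}\}}{(t-s)^\beta}=0 .
\end{equation}
\end{theorem}

Several ingredients are borrowed. Matching the increments of a rough path along a partition is the scheme of \cite{FV06}, where the finite-dimensional case of Theorem~\ref{th:Banach} is proved. Spending one half of each interval on a chord and the other half on a loop is a construction of Sussmann \cite{Sus}, studied in the rough path setting by Friz and Oberhauser \cite{FO}; chords and loops also appear in Lejay's exposition \cite{Lej}. That small, fast loops converge to a pure area rough path is a standard example, see \cite[Chapter 2]{FH}. What we add is the use of such loops, in place of geodesics, to get an estimate that does not depend on the dimension. No result from these works is needed in the proofs.

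Section~\ref{sec:framework} fixes definitions and notation. In Section~\ref{sec:loops} we construct a smooth path with prescribed signature and controlled H\"older norm. In Section~\ref{sec:approx} we concatenate such paths and deduce both theorems.

\section{The framework for rough paths in Banach spaces}\label{sec:framework}

\subsection{Tensor products}
Let $E$ be a real Banach space. We fix a norm $\|\cdot\|_\otimes$ on the algebraic tensor product $E\otimes_aE$ such that
\begin{equation}\label{cross}
\|X\otimes Y\|_\otimes\le\|X\|\,\|Y\|,\qquad X,Y\in E,
\end{equation}
and write $E\otimes E$ for the completion. Let $\Wa$ be the linear span of the elements $X\wedge Y=X\otimes Y-Y\otimes X$, and let $\Wc$ be its closure in $E\otimes E$.

\begin{example}\label{ex:Schatten}
For a Hilbert space $E$, view $E\otimes_aE$ as the finite rank operators. Each Schatten $p$-norm, $1\le p\le\infty$, satisfies \eqref{cross} with equality, and transposition $A\mapsto A^\top$ is an isometry. Consequently $\Wc$ is exactly the set of skew-symmetric elements of $E\otimes E$. Indeed, if $A=-A^\top$ is the limit of $A_n\in E\otimes_aE$, then it is also the limit of $\frac12(A_n-A_n^\top)\in\Wa$.
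\end{example}

\subsection{The free nilpotent group of step 2}
The elements $\bx=1+x+x^{(2)}$ of $\R\oplus E\oplus(E\otimes E)$ form a group under the product
\begin{equation}\label{product}
\bx\by=1+(x+y)+(x^{(2)}+y^{(2)}+x\otimes y).
\end{equation}
Put $|\bx|=\max\{\|x\|,\|x^{(2)}\|_\otimes^{1/2}\}$. By \eqref{cross}, the last term in \eqref{product} has norm at most $|\bx|^2+|\by|^2+|\bx||\by|$, so
\begin{equation}\label{subadd}
|\bx\by|\le|\bx|+|\by|.
\end{equation}
For $v\in E$ and $A\in\Wc$ we write $\exp(v+A)=1+v+\frac12v\otimes v+A$. The set of all such elements is denoted by $G^2(E)$. It is closed, being defined by the condition $x^{(2)}-\frac12x\otimes x\in\Wc$.

\subsection{Rough paths and signatures}
Let $y$ be a continuous path of bounded variation in $E$, and write $y_{st}=y_t-y_s$. Its \emph{signature} is
$$
S^2(y)_{st}=1+y_{st}+y^{(2)}_{st},\qquad y^{(2)}_{st}=\int_s^ty_{sr}\otimes dy_r .
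$$
Splitting the integral gives \emph{Chen's relation} $S^2(y)_{st}=S^2(y)_{su}S^2(y)_{ut}$ for $s\le u\le t$. Integration by parts gives
\begin{equation}\label{parts}
S^2(y)_{st}=\exp\Big(y_{st}+\frac12\int_s^ty_{sr}\wedge dy_r\Big)\in G^2(E).
\end{equation}
If $y$ is Lipschitz with constant $L$, then \eqref{cross} gives
\begin{equation}\label{Lip}
|S^2(y)_{st}|\le L(t-s).
\end{equation}
Signatures are unaffected by translations and by increasing affine changes of time. Multiplying $y$ by $\lambda>0$ multiplies $y_{st}$ and $|S^2(y)_{st}|$ by $\lambda$, and $y^{(2)}_{st}$ by $\lambda^2$.

\begin{definition}
Let $\alpha\in(1/3,1/2)$. An \emph{$\alpha$-rough path} is a family $\bx_{st}=1+x_{st}+x^{(2)}_{st}$, $0\le s\le t\le T$, which satisfies Chen's relation $\bx_{st}=\bx_{su}\bx_{ut}$ and
$$
\|\bx\|_\alpha:=\sup_{s<t}\frac{|\bx_{st}|}{(t-s)^\alpha}<\infty .
$$
The space of $\alpha$-rough paths carries the metric
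$$
\varrho_\alpha(\bx,\by)=\sup_{s<t}\max\left\{\frac{\|y_{st}-x_{st}\|}{(t-s)^\alpha},\frac{\|y^{(2)}_{st}-x^{(2)}_{st}\|_\otimes}{(t-s)^{2\alpha}}\right\}.
$$
The \emph{weakly geometric} rough paths $\mathscr{C}^\alpha_{wg}([0,T],E)$ are those with values in $G^2(E)$. The \emph{geometric} rough paths $\mathscr{C}^\alpha_g([0,T],E)$ form the closure of the set $\{S^2(y):y\in C^\infty([0,T],E)\}$.
\end{definition}

For Schatten norms, Example~\ref{ex:Schatten} shows that this agrees with the description in the introduction.

\begin{remark}[Conventions]
The paper \cite{GNS} measures distances by $d_\alpha(\bx,\by)=\sup_{s<t}|\bx_{st}^{-1}\by_{st}|/(t-s)^\alpha$. Since
$$
\bx_{st}^{-1}\by_{st}=1+(y_{st}-x_{st})+\big(y^{(2)}_{st}-x^{(2)}_{st}-x_{st}\otimes(y_{st}-x_{st})\big),
$$
we have $d_\alpha^2\le\varrho_\alpha^2+(1+\|\bx\|_\alpha)\varrho_\alpha$ and $\varrho_\alpha\le d_\alpha^2+(1+\|\bx\|_\alpha)d_\alpha$. The two distances thus define the same closure.

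One may also define geometric rough paths using continuous paths of bounded variation instead of smooth ones. Our proof of Theorem~\ref{th:Hilbert} covers both conventions: the first inclusion is proved for paths of bounded variation, and the second with smooth paths.
\end{remark}

\section{Smooth paths with prescribed signature}\label{sec:loops}

\subsection{Loops with given area}
We first realize an algebraic area by a loop, with no attempt to control its size.

\begin{lemma}\label{lem:loop}
For every $A\in\Wa$ there is a smooth $1$-periodic path $\ell\colon\R\to E$, vanishing near the integers, with $\int_0^1\ell_r\otimes d\ell_r=A$.
\end{lemma}

\begin{proof}
Write $A=\sum_{j=1}^mX_j\wedge Y_j$ and take disjoint open intervals $I_1,\dots,I_m$ in $(0,1)$. Choose real functions $f_j,g_j\in C_c^\infty(I_j)$ with $\int f_jg_j'=1$, for example any $g_j\neq0$ and a suitable multiple $f_j$ of $g_j'$. Then $\int g_jf_j'=-1$ and $\int f_jf_j'=\int g_jg_j'=0$. Hence the periodic extension of $\sum_j(f_jX_j+g_jY_j)$ has the required properties.
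\end{proof}

\subsection{A dimension-free H\"older estimate}
The next lemma takes the place of all the Carnot-Carath\'eodory geometry.

\begin{lemma}\label{lem:key}
Let $0<\beta<1/2$ and $\kappa>0$. Suppose that $v\in E$ and $A\in\Wa$ satisfy $\|v\|\le\kappa$ and $\|A\|_\otimes\le\kappa^2$. Then there is a smooth path $z\colon[0,1]\to E$, constant near each endpoint, such that
$$
S^2(z)_{01}=\exp(v+A)\qquad\text{and}\qquad|S^2(z)_{st}|\le5\kappa(t-s)^\beta,\quad0\le s\le t\le1 .
$$
\end{lemma}

\begin{proof}
Take $\ell$ from Lemma~\ref{lem:loop} and let $L$ be its Lipschitz constant. By periodicity, the signature of $\ell$ over any interval of length one is $1+A$. Given $a\le b$, write $b-a=k+\theta$ with $k$ an integer and $0\le\theta<1$. Chen's relation gives $S^2(\ell)_{ab}=(1+kA)\,S^2(\ell)_{a+k,b}$. From \eqref{subadd}, \eqref{Lip} and $\theta\le\theta^\beta$ we get
\begin{equation}\label{periodic}
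|S^2(\ell)_{ab}|\le\kappa\sqrt k+L\theta\le\kappa(b-a)^{1/2}+L(b-a)^\beta .
\end{equation}

Fix a smooth function $\phi$ on $[\frac12,1]$ which is $0$ near $\frac12$, is $1$ near $1$, and has $|\phi'|\le3$. For a positive integer $N$, define the smooth path
$$
z_t=\begin{cases}N^{-1/2}\,\ell_{2Nt},&0\le t\le\frac12,\\ \phi(t)\,v,&\frac12\le t\le1.\end{cases}
$$
The first half has signature $1+N^{-1}\cdot NA=1+A$, and the second half has signature $\exp(v)$. Thus $S^2(z)_{01}=\exp(v+A)$ for every $N$.

For $s\le t$ in $[0,\frac12]$, rescaling \eqref{periodic} gives
$$
|S^2(z)_{st}|\le\sqrt2\,\kappa\,(t-s)^{1/2}+2^\beta L\,N^{\beta-1/2}(t-s)^\beta .
$$
Since $\beta<1/2$, we can choose $N$ so large that the right-hand side is at most $2\kappa(t-s)^\beta$ for all such $s,t$. For $s\le t$ in $[\frac12,1]$, the bound \eqref{Lip} gives $|S^2(z)_{st}|\le3\kappa(t-s)^\beta$. If $s<\frac12<t$, we split at $\frac12$ and add the two bounds using \eqref{subadd}.
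\end{proof}

\begin{remark}
There is no such estimate for the length of $z$. In a Hilbert space, let $A=\sum_j\sigma_jX_j\wedge Y_j$ with $X_1,Y_1,X_2,Y_2,\dots$ orthonormal and $\sigma_1\ge\sigma_2\ge\dots\ge0$. By \cite[Section 4.2]{GNS}, the shortest loop with area $A$ has length $2\sqrt\pi\,(\sum_jj\sigma_j)^{1/2}$, and no Schatten $p$-norm with $p\ge1$ bounds this independently of the dimension. In Lemma~\ref{lem:key}, the rank of $A$ and the geometry of $E$ affect only $L$, and hence only the choice of $N$.
\end{remark}

\section{Approximation of weakly geometric rough paths}\label{sec:approx}

\subsection{Concatenation along a partition}
We now apply Lemma~\ref{lem:key} on each interval of a uniform partition.

\begin{prop}\label{prop:approx}
Let $\beta\in(1/3,1/2)$ and $\bx\in\mathscr{C}^\beta_{wg}([0,T],E)$. Let $h=T/n$ for a positive integer $n$, and let $\ve>0$ be such that
\begin{equation}\label{small}
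|\bx_{st}|\le\ve(t-s)^\beta\qquad\text{whenever }0\le t-s\le h .
\end{equation}
Then there is a smooth path $y\colon[0,T]\to E$ with
$$
\varrho_\beta(\bx,S^2(y))\le22(1+\|\bx\|_\beta)\,\ve+304\,\ve^2 .
$$
\end{prop}

\begin{proof}
\emph{Step 1: Construction of the path.}
Put $t_i=ih$ and write $\bx_{t_{i-1}t_i}=\exp(v_i+A_i)$ with $v_i\in E$ and $A_i\in\Wc$. By \eqref{small}, we have $\|v_i\|\le\ve h^\beta$ and $\|A_i\|_\otimes\le\frac32\ve^2h^{2\beta}$. Choose $B_i\in\Wa$ with
$$
\|B_i-A_i\|_\otimes\le\ve^2h^{2\beta}/n .
$$
Then Lemma~\ref{lem:key} applies to $v_i$ and $B_i$ with $\kappa=2\ve h^\beta$, and gives paths $z^1,\dots,z^n$. Let $y$ be their concatenation, with $z^i$ translated and run over $[t_{i-1},t_i]$ by an affine change of time. The path $y$ is smooth, because it is constant near each $t_i$. Its signature $\by=S^2(y)$ satisfies $\by_{t_{i-1}t_i}=\bx_{t_{i-1}t_i}+(B_i-A_i)$ and
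\begin{equation}\label{cell}
|\by_{st}|\le10\ve(t-s)^\beta,\qquad t_{i-1}\le s\le t\le t_i .
\end{equation}

\smallskip
\emph{Step 2: Comparison at partition points.}
If $a<b$ are partition points, then Chen's relation and \eqref{product} show that $\by_{ab}-\bx_{ab}$ is the sum of the terms $B_i-A_i$ over the partition intervals in $[a,b]$. There are at most $n$ such terms, and $b-a\ge h$. Therefore
\begin{equation}\label{grid}
y_{ab}=x_{ab},\qquad\|y^{(2)}_{ab}-x^{(2)}_{ab}\|_\otimes\le\ve^2(b-a)^{2\beta}.
\end{equation}
This also holds trivially for any $a=b$ in $[0,T]$.

\smallskip
\emph{Step 3: Comparison at arbitrary times.}
Fix $s<t$ and put $\tau=(t-s)^\beta$. Let $a\le b$ be the first and last partition points in $[s,t]$, or let $a=b=t$ if there are none. In either case \eqref{grid} holds, and each of $[s,a]$ and $[b,t]$ lies in a single partition interval. So \eqref{small} and \eqref{cell} give
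$$
|\bx_{sa}|,|\bx_{bt}|\le\ve\tau,\qquad|\by_{sa}|,|\by_{bt}|\le10\ve\tau,\qquad\|x_{ab}\|=\|y_{ab}\|\le\|\bx\|_\beta\,\tau .
$$
Written out, the relation $\bx_{st}=\bx_{sa}\bx_{ab}\bx_{bt}$ reads
\begin{align*}
x_{st}&=x_{ab}+x_{sa}+x_{bt},\\
x^{(2)}_{st}&=x^{(2)}_{ab}+\big(x^{(2)}_{sa}+x^{(2)}_{bt}+x_{sa}\otimes x_{bt}\big)+\big(x_{sa}\otimes x_{ab}+x_{ab}\otimes x_{bt}\big),
\end{align*}
and likewise for $\by$. Subtract the two sets of identities. We use \eqref{grid} for the first term on each right-hand side and bound every other term separately. This yields
\begin{align*}
\|y_{st}-x_{st}\|&\le(2+20)\,\ve\tau,\\
\|y^{(2)}_{st}-x^{(2)}_{st}\|_\otimes&\le\big(\ve^2+(3+300)\,\ve^2+(2+20)\,\ve\|\bx\|_\beta\big)\tau^2,
\end{align*}
which proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Hilbert}}\label{sec:proof}
By Example~\ref{ex:Schatten}, the Schatten norms satisfy \eqref{cross}.

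Signatures of continuous paths of bounded variation take values in the closed set $G^2(E)$ by \eqref{parts}. Convergence in $\varrho_\alpha$ implies convergence for each pair $(s,t)$, so their limits take values in $G^2(E)$ as well. This is the first inclusion.

For the second, let $\bx\in\mathscr{C}^\alpha_{wg}([0,T],E)\subset\mathscr{C}^\beta_{wg}([0,T],E)$. For every $n$, condition \eqref{small} holds with $h=T/n$ and
$$
\ve=\ve_n:=(1+\|\bx\|_\alpha)(T/n)^{\alpha-\beta}.
$$
Since $\ve_n\to0$, Proposition~\ref{prop:approx} provides smooth paths $y^n$ with $\varrho_\beta(\bx,S^2(y^n))\to0$. Hence $\bx\in\mathscr{C}^\beta_g([0,T],E)$. \qed

\subsection{Banach spaces: proof of Theorem~\ref{th:Banach}}
The argument of Section~\ref{sec:proof} uses no property of $E$ or of the tensor norm other than \eqref{cross}, so the inclusions hold as stated. It remains to prove the characterization. Denote the supremum in \eqref{little} by $\omega(\bx,h)$.

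If $\bx$ is weakly geometric and satisfies \eqref{little}, then Proposition~\ref{prop:approx} with $\ve=\omega(\bx,T/n)+1/n$ and $n\to\infty$ shows that $\bx$ is geometric.

Conversely, let $\bx$ be geometric. It is weakly geometric, as in Section~\ref{sec:proof}. Given $\delta\in(0,1)$, choose a smooth path $y$ with $\varrho_\beta(\bx,S^2(y))\le\delta^2$, and let $L$ be its Lipschitz constant. By \eqref{Lip},
$$
\omega(\bx,h)\le\omega(S^2(y),h)+\delta\le Lh^{1-\beta}+\delta .
$$
Letting first $h\to0$ and then $\delta\to0$ gives \eqref{little}. \qed

\end{document}
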